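\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\dist}{dist}

\title{Fencing Is Hard in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two classical problems in which $n$ points in $\R^d$ must be partitioned into at most $k$ clusters of minimum total size. In the $k$-cluster fencing problem, the size of a cluster is the mean width of its convex hull, which in the plane is proportional to the perimeter. In the minimum diameter sum problem, it is the diameter. Abrahamsen et al.\ solved planar fencing in polynomial time, although it had been conjectured to be NP-hard. Gibson et al.\ solved the related problem for radii in every fixed dimension.

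We show that both problems are intractable in every dimension above two. In $\R^3$, neither has a polynomial time algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$. In $\R^4$, both are NP-hard. The results hold for integer coordinates of polynomial magnitude and exclude fully polynomial approximation schemes. To our knowledge, no hardness result was known for either problem in any fixed dimension.
\end{abstract}

\section{Introduction}

We study two geometric clustering problems that go back to Capoyleas, Rote, and Woeginger~\cite{CRW}. The input is a set $S$ of $n$ points in $\R^d$ and an integer $k$. A \emph{$k$-clustering} is a partition of $S$ into at most $k$ nonempty clusters, and its cost is the sum of the sizes of the clusters. The two problems differ in how size is measured.

In the first problem, the size of a finite set $A\subset\R^d$ is
\[
W(A):=\int_{\mathbb S^{d-1}} h_A(u)\,du,\qquad\text{where } h_A(u):=\max_{p\in A}\langle p,u\rangle .
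\]
For $d=2$, Cauchy's formula says that $W(A)$ is the perimeter of the convex hull of $A$, so the cost is the total length of fence needed to enclose the clusters. In general, $W(A)$ is the mean width of the hull, up to a factor depending only on $d$. Following~\cite{Fast}, we call this the \emph{$k$-cluster fencing problem}.\footnote{Surface area is a less informative extension of the perimeter. It vanishes on collinear clusters, so in $\R^3$ it is NP-hard to minimize simply because covering points by lines is NP-hard~\cite{MT}.} In the second problem, the size of $A$ is $\diam(A)$. We call this the \emph{minimum diameter sum problem}.

Capoyleas et al.\ solved both problems in the plane for fixed $k$. Arkin, Khuller, and Mitchell~\cite{AKM} conjectured that planar fencing is NP-hard when $k$ is part of the input, but Abrahamsen et al.~\cite{Fast} found a polynomial time algorithm. Earlier, Gibson et al.~\cite{GKKPV} had done the same for the sum of radii, and their result holds in every fixed dimension. One could therefore hope that sums of perimeters and diameters are also tractable whenever the dimension is fixed.

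\subsection{Our Results}

We show that they are not. Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no polynomial time algorithm in $\R^3$ for the $k$-cluster fencing problem (Theorem~\ref{thm:fence}) or for the minimum diameter sum problem (Theorem~\ref{thm:diam}). For every fixed $d\ge4$, both problems are NP-hard. Together with~\cite{Fast}, this determines the dimensions in which fencing is tractable: under the stated assumption, they are exactly $d\le2$. It also separates diameters from radii in three dimensions.

Our instances have integer coordinates of magnitude $n^{O(1)}$, and they remain hard if a relative error of $n^{-c}$ is allowed, for some constant $c$. The hardness is thus unrelated to the difficulty of comparing sums of irrational numbers.

Two questions are not answered here. We do not settle the minimum diameter sum problem in the plane. And in $\R^3$ we do not prove NP-hardness; our lower bound there rests on the stronger assumption $\mathrm{FPT}\ne\mathrm{W}[1]$.

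\subsection{Applications}

Under the same assumptions, neither problem has a fully polynomial approximation scheme for $d\ge3$. For diameters, an approximation scheme is known in every fixed dimension~\cite{BBGH24}, so its dependence on the accuracy cannot be made polynomial.

Our proof also applies to outlier removal. In the plane, one can choose a given number of input points whose hull has minimum perimeter in polynomial time~\cite{DDG,EORW}. Theorem~\ref{thm:fence} shows that the corresponding problem for $W$ is hard in $\R^3$.

\subsection{Our Techniques}

\paragraph{The obstacle.}
Abrahamsen et al.\ also study a variant of fencing in which each cluster has an opening cost and their number is unrestricted. This variant is tractable in every dimension, since $W$ is submodular on intersecting sets (Observation~\ref{obs:open}). So no reduction that works equally well with an opening cost can succeed. All of the hardness must be extracted from the single number $k$.

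\paragraph{Approach for the lattice energy problem.}
We isolate this difficulty in an intermediate problem. Each site of a $q$-dimensional lattice gets an integer level. Every site has its own table of costs, adjacent sites are rewarded by the product of their levels, and the sum of all levels is prescribed. Without the last condition, this is submodular minimization.

We use the prescribed sum modulo a large number. Each digit of the residue forces exactly one site from a designated group to be switched on, and the choice of that site can express an arbitrary binary constraint. For $q=2$ we encode Grid Tiling in this way. The numbers involved are exponential in the number of groups, which is why we obtain a parameterized reduction. For $q=3$, connections can cross, and we encode Clique with a single group.

\paragraph{Approach for the $k$-cluster fencing problem.}
We lift the lattice to a very flat paraboloid in $\R^{q+1}$ and put a short column of points above each site. A good clustering consists of one large cluster and many singletons. The large cluster absorbs each column up to some level, and the bound $k$ forces the levels to have a large sum. To first order, the cost of absorbing the columns is the sum of the levels. To second order, it is the lattice energy.

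\paragraph{Approach for the minimum diameter sum problem.}
We place the columns near one pole of a ball of diameter $1$ and short segments near the opposite pole. A cluster of diameter $1$ that absorbs a column point must give up the segments that are too far from it, and each of these is then paid for separately. We arrange that their total length again expresses the lattice energy.

\subsection{Related Work}

Planar fencing is solved in $O(n^{27})$ time in~\cite{Fast}, where the variant with an opening cost is solved in near-linear time. For radii with centers at input points, the algorithm of Gibson et al.~\cite{GKKPV} was followed by an $n^{O(d\log d)}$ time algorithm of Banerjee et al.~\cite{BBGH24}. For arbitrary centers and fixed $k$, see da Fonseca and Gerard~\cite{FG}.

For diameters, Behsaz and Salavatipour~\cite{BS} gave an approximation scheme in the plane. Banerjee et al.~\cite{BBGH25} gave an exact $n^{O(k)}$ time algorithm in any metric, and Grandoni, Gupta, and Yadav~\cite{GGY} gave an approximation scheme that is fixed-parameter tractable in $k$. The known lower bounds concern general metrics~\cite{DMRTW} or Euclidean spaces of unbounded dimension~\cite{BBGH25}.

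The closest hardness result in fixed dimension is that of Bonamy et al.~\cite{Bon}, who showed that maximum clique is NP-hard in four-dimensional unit ball graphs. As in their work, we encode a graph by pairs of points that are slightly too far apart. Bringmann, Cabello, and Emmerich~\cite{BCE} proved NP-hardness in $\R^3$ for selecting boxes whose union has maximum volume. That problem maximizes a submodular function and so does not meet the obstacle described above.

Several of our ingredients are standard. Digit weights come from reductions to Subset Sum~\cite{Karp}. Detecting a clique by counting edges against vertices is familiar from knapsack problems with precedence constraints~\cite{JN}. The lifting to a paraboloid underlies power diagrams~\cite{Aur}, and Lemma~\ref{lem:expand} is a special case of the known fact that the volumes of power cells vary according to a graph Laplacian. We prove the case we need.

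\section{The Lattice Energy Problem}

\subsection{Preliminaries}

Fix an integer $q\ge2$. Two points of $\Z^q$ are \emph{adjacent} if they are at distance $1$. The points of $V:=\{1,\dots,\ell\}^q$ are called \emph{sites}. An \emph{assignment} $H$ gives each site $c$ a \emph{level} $H_c\in\{0,\dots,N\}$, and we write $|H|:=\sum_c H_c$. Each site has a \emph{table} $a_c\colon\{0,\dots,N\}\to\Z$. The \emph{energy} of $H$ is
\[
\E(H):=\sum_{c\in V}a_c(H_c)-\sum_{cc'}H_cH_{c'},
\]
where the second sum is over unordered pairs of adjacent sites.

\begin{problem}
Given $\ell$, $N$, the tables, and integers $T$ and $E$, decide whether there is an assignment $H$ with $|H|=T$ and $\E(H)\le E$. Such an assignment is called a \emph{solution}.
\end{problem}

The \emph{size} of an instance is an integer $M\ge2$ bounding the absolute values of all these numbers. For this problem, polynomial time means time $M^{O(1)}$. Constants hidden in $O(\cdot)$ depend only on the dimension. Note that $|\E(H)|\le M^{O(1)}$ for every $H$.

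\begin{lemma}\label{lem:normal}
The following extensions can be simulated with a polynomial increase in size:
\begin{enumerate}
\item[(i)] only some points of the box are sites;
\item[(ii)] each site has a list of allowed levels;
\item[(iii)] the condition $|H|=T$ is replaced by $|H|\equiv r\pmod Q$, where $0\le r<Q\le M$.
\end{enumerate}
Moreover, we may assume that $a_c(0)=0$ for all $c$ and that $1\le T\le N|V|$.
\end{lemma}

\begin{proof}
For (iii), set $T:=r+QN|V|$ and add a site adjacent to no other, enlarging $\ell$ and $N$ as necessary. Its allowed levels are the multiples of $Q$ up to $T$, all at cost zero. It can complete the sum to $T$ exactly when the other levels sum to $r$ modulo $Q$.

For (i), turn each missing point into a site whose only allowed level is $0$, at cost zero. For (ii), first set the forbidden table entries to zero, and let $\Gamma=M^{O(1)}$ bound the absolute value of the energy of every assignment. Then raise the forbidden entries to $\Gamma+|E|+1$. An assignment using one of them has energy greater than $E$.

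Finally, subtract $a_c(0)$ from the table of $c$ and from $E$. Instances with $T$ outside the stated range are trivial.
\end{proof}

\subsection{Two Dimensions}

We reduce from the following \emph{grid constraint problem}. We are given integers $\kappa\ge2$ and $m$, and for each edge $e=vw$ of the $\kappa\times\kappa$ grid graph, a relation $R_e\subseteq\{1,\dots,m\}^2$. We ask for values $x_v$ such that $(x_v,x_w)\in R_e$ for every edge. This problem contains Grid Tiling and is therefore W[1]-hard with parameter $\kappa$~\cite{Marx}; see also~\cite[Section 14.4]{Cygan}.

Let $t$ be the number of edges, and identify the edges with $0,\dots,t-1$. Define
\[
b:=t+1,\qquad y_e:=b^t+b^e,\qquad r:=\sum_{e}y_e .
\]

\begin{lemma}\label{lem:digits}
If nonnegative integers $n_e$ satisfy $\sum_e n_ey_e=r$, then $n_e=1$ for all $e$.
\end{lemma}

\begin{proof}
Let $\nu:=\sum_e n_e$. Since $\nu b^t\le r<(t+1)b^t$, we have $\nu\le t<b$. Thus $(\nu,n_{t-1},\dots,n_0)$ is the representation of $r$ in base $b$, and this representation is $(t,1,\dots,1)$.
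\end{proof}

\begin{lemma}\label{lem:two}
If the lattice energy problem for $q=2$ can be solved in polynomial time, then $\mathrm{FPT}=\mathrm{W}[1]$.
\end{lemma}

\begin{proof}
We construct an instance using the extensions of Lemma~\ref{lem:normal}.

\emph{Sites.} Let $s:=2m^2+1$. For each grid vertex $v=(i,j)$, we create the \emph{block} of sites
\[
\bigl(i(s+1),\,j(s+1)\bigr)+\{1,\dots,s\}^2
\]
and designate one of them as its \emph{root}. For an edge $e=vw$, the blocks of $v$ and $w$ are separated by a row or column of $s$ lattice points. We create one \emph{selector} site for each pair $(\alpha,\beta)\in R_e$, using distinct even positions in this row or column. The selector is adjacent to exactly two sites, one in each of the two blocks, which we call its \emph{ports}. We label the port in the block of $v$ by $\alpha$ and the other port by $\beta$. No site is a port of two selectors. Let $n_0$ be the total number of sites.

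\emph{Levels.} Set $Q:=2m^2r$ and $X:=10Qmn_0$. A selector of the edge $e$ has the allowed levels $0$ and $y_e$, and it is \emph{on} in the latter case. A block site has one allowed level for each \emph{value} $x\in\{1,\dots,m\}$. This level is $Xx+Q$ if the site is a port labeled $x$, and $Xx$ otherwise. We require $|H|\equiv r\pmod Q$.

All block levels are multiples of $Q$, and the selector levels sum to at most $m^2r<Q$. Hence the congruence holds if and only if the selector levels sum to $r$. By Lemma~\ref{lem:digits}, this means that \emph{exactly one selector of each edge is on}.

\emph{Tables.} Let $D_v(H):=\frac12\sum(H_c-H_{c'})^2$, where the sum is over adjacent pairs in the block of $v$. Let $d_v(x)$ be the value of $D_v$ when every site of the block has value $x$. Then $d_v(x)$ is at most $Q^2$ times the number of sites in the block. We choose the tables so that
\begin{equation}\label{eq:grid}
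\E(H)=\sum_v\Bigl(D_v(H)-d_v(x_v)+Xx_v\sum_{e\ni v}y_e\Bigr)-\sum_{z}H_z\,(H_{p(z)}+H_{p'(z)}).
\end{equation}
Here $x_v$ is the value of the root of $v$, the index $z$ ranges over the selectors, and $p(z),p'(z)$ are the ports of $z$. This is possible because the right side contains the term $-H_cH_{c'}$ once for each pair of adjacent sites, and every other term depends on a single site. The entries are integers since block levels are even. We set $E:=-2Qr$.

\emph{Correctness.} Let $H$ satisfy the congruence. Suppose that some block contains sites of different values. Then two adjacent sites in it have levels differing by at least $X-Q$. The last sum in~\eqref{eq:grid} is at most $2r(Xm+Q)\le Q(Xm+Q)$, so
\[
\E(H)\ge\tfrac12(X-Q)^2-Q^2n_0-Q(Xm+Q)>0>E .
\]
Otherwise $D_v(H)=d_v(x_v)$ for all $v$. Let $(\alpha_e,\beta_e)$ be the pair whose selector is on for the edge $e=vw$. The terms involving $X$ cancel in~\eqref{eq:grid}, leaving
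\[
\E(H)=-Q\sum_{e=vw}y_e\bigl([x_v=\alpha_e]+[x_w=\beta_e]\bigr),
\]
where the brackets are indicators. This is at most $E$ if and only if $(x_v,x_w)=(\alpha_e,\beta_e)$ for every edge. Hence a solution exists if and only if the grid constraint problem has one.

The size of the instance is $(\kappa m r)^{O(1)}$, and $r$ depends only on $\kappa$. A polynomial time algorithm would therefore solve the grid constraint problem in time $f(\kappa)\,m^{O(1)}$.
\end{proof}

\subsection{Three or More Dimensions}

\begin{lemma}\label{lem:three}
For each fixed $q\ge3$, the lattice energy problem is NP-hard, even when $M$ is given in unary.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}(i), it suffices to treat $q=3$. We reduce from Clique. Let the graph have vertices $1,\dots,m$ and $g$ edges, and let $s$ be the desired clique size, where $1\le\binom s2\le g$. The block of vertex $i$ consists of the sites $(x,2i,1)$ and $(2i,x,3)$ for $1\le x\le2m$, together with the root $(2i,2i,2)$. Each block is connected, and different blocks are not adjacent. For each edge $ij$ with $i<j$, we put a selector at $(2j,2i,2)$. It is adjacent to exactly two sites, one in the block of $i$ and one in the block of $j$.

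Set $Q:=g+1$ and $X:=2Qs$. Block sites have the allowed levels $0$ and $X$, and selectors have the allowed levels $0$ and $1$. We require $|H|\equiv\binom s2\pmod Q$, which says that exactly $\binom s2$ selectors are on. With the notation of the previous proof, choose the tables so that
\[
\E(H)=\sum_iD_i(H)+\sum_zH_z\,(2X-H_{p(z)}-H_{p'(z)})+\sum_i H_{(2i,2i,2)}/X,
\]
and set $E:=s$. All terms are nonnegative, and a nonzero term in either of the first two sums exceeds $s$. So $\E(H)\le s$ if and only if each block is constant, at most $s$ blocks have level $X$, and both blocks of each selector that is on have level $X$. This is possible exactly when some $s$ vertices span $\binom s2$ edges.
\end{proof}

\section{The $k$-Cluster Fencing Problem}

In the rest of the paper, $d=q+1$, and we fix an instance of the lattice energy problem with $a_c(0)=0$ and $1\le T\le N|V|$. We write points of $\R^d$ as pairs in $\R^q\times\R$ and call the last coordinate vertical. The notation $\pm x$ stands for an error of absolute value at most $x$.

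\subsection{Structural Results}

The function $W$ is invariant under translations, monotone under inclusion, and zero on singletons. Also, $W(\{p,p'\})=\gamma\|p-p'\|$ for a constant $\gamma>0$ depending on $d$. The following observation is not used in our reductions, but it explains their form.

\begin{observation}\label{obs:open}
In any dimension and for any opening cost $\eta\ge0$, a partition minimizing $\sum_C(\eta+W(C))$ can be found with polynomially many arithmetic operations and evaluations of $W$.
\end{observation}

\begin{proof}
If $A\cap B\ne\emptyset$, then $h_{A\cup B}=\max(h_A,h_B)$ and $h_{A\cap B}\le\min(h_A,h_B)$. So $\eta+W$ is submodular on intersecting pairs. For any such function, a partition of minimum total value can be computed in strongly polynomial time from an evaluation oracle (Dilworth truncation; see~\cite{FT} and~\cite[Chapters 48--49]{Sch}).
\end{proof}

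We say that a finite set is \emph{$\xi$-connected} if any two of its points are joined by a sequence of its points with steps of length at most $\xi$. Little can be gained by splitting such a set, under either measure of size.

\begin{lemma}\label{lem:merge}
Let $\size$ be $W$ or $\diam$, and let $\omega$ be the area of $\mathbb S^{d-1}$ in the first case and $1$ in the second. Let $Z\subseteq S$ be $\xi$-connected, and let $C_1,\dots,C_j$ be the clusters of a partition of $S$ that meet $Z$. Then
\[
\size(C_1\cup\dots\cup C_j)\le\sum_{i=1}^j\size(C_i)+j\omega\xi .
\]
\end{lemma}

\begin{proof}
We can order the clusters so that each one after the first has a point within distance $\xi$ of an earlier one. It therefore suffices to show $\size(A\cup B)\le\size(A)+\size(B)+\omega\xi$ when $A$ and $B$ have points at distance at most $\xi$. For the diameter, this is the triangle inequality. For $W$, translate the point of $A$ to the origin. Then $h_A\ge0$ and $h_B\ge-\xi$, so $h_{A\cup B}\le h_A+h_B+\xi$, and we integrate.
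\end{proof}

\subsection{Raising the Vertices of a Paraboloid}

Let $B:=\{0,\dots,\ell+1\}^q$ be the box $V$ with a margin added. Consider numbers $t=(t_c)_{c\in B}$ with $0\le t_c\le\rho\le1/4$ for all $c$, and $t_c=0$ for $c\notin V$. For $u\in\R^q$, define
\[
F_t(u):=\max_{c\in B}\bigl(t_c-\tfrac12\|u-c\|^2\bigr)-\max_{c\in B}\bigl(-\tfrac12\|u-c\|^2\bigr),\qquad I(t):=\int_{\R^q}F_t(u)\,du .
\]
Clearly $0\le F_t\le\rho$.

\begin{lemma}\label{lem:expand}
The function $F_t$ vanishes outside $[-\frac12,\ell+\frac32]^q$, and
\[
I(t)=\sum_{c\in V}t_c+q\sum_{c\in V}t_c^2-\sum_{cc'}t_ct_{c'}\pm O(|B|\rho^3),
\]
where the last sum is over pairs of adjacent sites.
\end{lemma}

\begin{proof}
Suppose that $u_i>\ell+\frac32$ or $u_i<-\frac12$. For any site $c$, taking one step from $c$ toward $u$ in coordinate $i$ gives a point of $B$ and decreases $\frac12\|u-c\|^2$ by more than $1>t_c$. Hence no positive $t_c$ affects the first maximum, and $F_t(u)=0$.

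The remaining region is tiled by the unit cubes centered at the points of $B$. Let $u$ lie in the cube of $c$. Then
\[
F_t(u)=\max_{c'\in B}\Bigl(t_{c'}-\sum_{i=1}^q g_i(c')\Bigr),\qquad g_i(c'):=\tfrac12(u_i-c'_i)^2-\tfrac12(u_i-c_i)^2 .
\]
The term $g_i(c')$ is zero if $c'_i=c_i$, and at least $1$ if $|c'_i-c_i|\ge2$. If $|c'_i-c_i|=1$, it is the distance from $u$ to the corresponding facet of the cube. For $c'$ adjacent to $c$, let $\Phi_{cc'}$ be the common facet of their cubes. If $u$ is within distance $\rho$ of at most one facet, it follows that
\[
F_t(u)=t_c+\sum_{c'\in B\text{ adjacent to }c}\max\bigl\{0,\;t_{c'}-t_c-\dist(u,\Phi_{cc'})\bigr\}.
\]
The other points of the cube have volume $O(\rho^2)$, and there both sides are $O(\rho)$. So the integral of $F_t$ over the cube is
\[
t_c+\tfrac12\sum_{c'}\max\{0,t_{c'}-t_c\}^2\pm O(\rho^3).
\]
When we sum over $c\in B$, each adjacent pair in $B$ contributes $\frac12(t_c-t_{c'})^2$. Expanding the squares gives the claim, because every site has $2q$ neighbors in $B$.
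\end{proof}

For a parameter $0<\theta\le1$, a point $c\in B$, and $\tau\ge0$, let
\[
p(c,\tau):=\bigl(c,\;\theta(\tau-\tfrac12\|c\|^2)\bigr)\in\R^d .
\]
Let $P_0:=\{p(c,0):c\in B\}$ and $P_t:=P_0\cup\{p(c,t_c):c\in V\}$.

\begin{lemma}\label{lem:flat}
$W(P_t)-W(P_0)=\theta^d\bigl(I(t)\pm\theta^2M^{O(1)}\bigr)$.
\end{lemma}

\begin{proof}
Each point of $P_t$ is in $P_0$ or vertically above a point of $P_0$. So $h_{P_t}$ and $h_{P_0}$ agree in all directions whose last coordinate is not positive. The other directions are $(\theta u,1)/J(u)$ for $u\in\R^q$, where $J(u):=\sqrt{1+\theta^2\|u\|^2}$. The area element of the sphere in these coordinates is $\theta^qJ(u)^{-d}\,du$. Since
\[
\langle p(c,\tau),(\theta u,1)\rangle=\theta\bigl(\tau-\tfrac12\|u-c\|^2+\tfrac12\|u\|^2\bigr),
\]
the two support functions differ by $\theta F_t(u)/J(u)$. Thus
\[
W(P_t)-W(P_0)=\theta^d\int F_t(u)\,J(u)^{-d-1}\,du .
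\]
By Lemma~\ref{lem:expand}, $J(u)^{-d-1}=1\pm\theta^2M^{O(1)}$ wherever $F_t(u)\neq0$, and $I(t)\le M^{O(1)}$.
\end{proof}

\subsection{The Reduction}

We use parameters $\eps,\theta,\xi$. Each is the reciprocal of a constant power of $M$, chosen small enough relative to the preceding ones. Define
\[
t_c(i):=\eps i+\eps^2\bigl(a_c(i)-qi^2\bigr)\qquad(c\in V,\ 0\le i\le N).
\]
Then $t_c(0)=0$, and for small $\eps$ we have $t_c(i)-t_c(i-1)\ge\eps/2$ and $t_c(N)\le2\eps N\le1/4$. The set $S$ consists of two kinds of points.
\begin{itemize}
\item The \emph{core} $Z$ contains $P_0$. For all adjacent $c,c'\in B$, it also contains the points that divide the segment from $p(c,0)$ to $p(c',0)$ into $2/\xi$ equal parts. For small $\theta$ these segments have length at most $2$, so $Z$ is $\xi$-connected. It has the same convex hull as $P_0$.
\item The \emph{column} of a site $c$ consists of the points $p(c,t_c(i))$ for $1\le i\le N$.
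\end{itemize}
We set $k:=1+N|V|-T$.

Let $U$ be any set with $Z\subseteq U\subseteq S$. Let $H(U)$ be the assignment that gives $c$ the largest index $i$ with $p(c,t_c(i))\in U$, or $0$ if there is none. Write $H=H(U)$. The hull of $U$ is the hull of $P_t$ for $t_c=t_c(H_c)$. When we substitute these numbers into Lemma~\ref{lem:expand}, the terms $\eps^2qH_c^2$ cancel, and we get
\[
I(t)=\eps|H|+\eps^2\E(H)\pm\eps^3M^{O(1)} .
\]
By Lemma~\ref{lem:flat}, for small enough $\eps$ and then $\theta$,
\begin{equation}\label{eq:W}
W(U)=W(Z)+\theta^d\bigl(\eps|H|+\eps^2\E(H)\pm\eps^2/10\bigr).
\end{equation}
Define $\Theta:=W(Z)+\theta^d(\eps T+\eps^2E)$.

\begin{lemma}\label{lem:fencered}
If the lattice instance has a solution, then $S$ has a $k$-clustering of cost at most $\Theta+0.1\,\theta^d\eps^2$ in which $k-1$ clusters are singletons. Conversely, from any $k$-clustering of cost at most $\Theta+0.6\,\theta^d\eps^2$, we can compute a solution in polynomial time.
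\end{lemma}

\begin{proof}
Given a solution $H$, form one cluster from $Z$ and the lowest $H_c$ points of each column. The remaining $N|V|-T=k-1$ points become singletons. The cost bound follows from~\eqref{eq:W}.

For the converse, merge the clusters that meet $Z$ into one cluster $U$. By Lemma~\ref{lem:merge}, for small $\xi$ the cost is now at most $\Theta+0.7\,\theta^d\eps^2$. Since $W(U)\ge W(Z)$, the other clusters have total cost at most
\[
\theta^d\bigl(\eps T+\eps^2(E+0.7)\bigr)\le\theta^d .
\]
They consist of column points, and any two column points are at distance at least $\theta\eps/2$. For small $\theta$ we have $\gamma\theta\eps/2>\theta^d$, so all these clusters are singletons. There are at most $k-1$ of them, so $U$ contains at least $T$ column points. Hence $H:=H(U)$ satisfies $|H|\ge T$. By~\eqref{eq:W},
\[
|H|-T\le\eps\bigl(E-\E(H)+0.8\bigr).
\]
The right side is less than $1$ for small $\eps$, so $|H|=T$. Then $\E(H)\le E+0.8$, and since the energy is an integer, $H$ is a solution.
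\end{proof}

\begin{theorem}[The $k$-cluster fencing problem]\label{thm:fence}
For each fixed $d\ge3$, there is a constant $c$ with the following property. Consider the task of finding a $k$-clustering whose total cost under $W$ is at most $1+n^{-c}$ times the optimum, given $n$ points in $\R^d$ with integer coordinates of absolute value at most $n^c$. For $d=3$, this task cannot be solved in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$. For $d\ge4$, it is NP-hard. The same holds for the task of deleting $k-1$ points so as to minimize $W$ of the remaining set.
\end{theorem}

\begin{proof}
The set $S$ is constructed in time $M^{O(1)}$ and has $M\le n\le M^{O(1)}$ points. Their coordinates are rationals of magnitude $M^{O(1)}$ with a common denominator $M^{O(1)}$, so scaling makes them integers bounded by $n^{O(1)}$.

Suppose that the lattice instance has a solution. We have $\Theta\le M^{O(1)}$ and $\theta^d\eps^2\ge M^{-O(1)}$. So for large enough $c$, Lemma~\ref{lem:fencered} shows that an algorithm for either task yields a $k$-clustering of cost at most $\Theta+0.6\,\theta^d\eps^2$ (before scaling), where deleted points are taken as singletons. From this clustering we compute a solution. We can check whether the computed assignment is a solution, so the algorithm decides the lattice energy problem for $q=d-1$. Now apply Lemmas~\ref{lem:two} and~\ref{lem:three}.
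\end{proof}

\section{The Minimum Diameter Sum Problem}

\subsection{Probes}

In this section, $\eps:=1/(10N)$. A \emph{token} is a pair $(c,i)$ with $c\in V$ and $1\le i\le N$. It defines the function
\[
f_{c,i}(u):=\eps i-\tfrac12\|u-c\|^2\qquad(u\in\R^q).
\]
A \emph{probe} is a pair $(u,z)\in\R^q\times\R$ with a positive integer weight. The token $(c,i)$ \emph{hits} the probe if $f_{c,i}(u)>z$. An assignment $H$ hits the probe if some token $(c,H_c)$ with $H_c\ge1$ does.

Choose an integer $\Lambda=M^{O(1)}$ that exceeds $2M+2qN$ and also exceeds $|E|+|\E(H)|+1$ for every $H$. We create two kinds of probes.
\begin{itemize}
\item For each token $(c,i)$, there is a \emph{site probe} with $u=c$ and $z=\eps(i-\frac12)$. Its weight is $\Lambda+a_c(i)-a_c(i-1)-N\deg(c)$, where $\deg(c)$ is the number of sites adjacent to $c$.
\item For each unordered pair of adjacent sites $c,c'$ and all $1\le i,j\le N$, there is an \emph{edge probe} of weight $1$ with
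\[
u=\tfrac12(c+c')+\eps(i-j)(c'-c),\qquad z=\eps(i-\tfrac12)-\tfrac12\|u-c\|^2 .
\]
\end{itemize}

\begin{lemma}\label{lem:probes}
For every token $(c,i)$ and probe $(u,z)$, we have $|f_{c,i}(u)-z|\ge\eps/2$. The total weight of the probes hit by an assignment $H$ is $\Lambda|H|+\E(H)$.
\end{lemma}

\begin{proof}
At the site probe of $(c,i)$, we have $f_{c,i'}(u)-z=\eps(i'-i+\frac12)$. Tokens of other sites have value at most $\frac1{10}-\frac12$ at $u$, whereas $z>0$. So $H$ hits this probe if and only if $H_c\ge i$.

At the edge probe of $c,c',i,j$, we have $\frac12\|u-c\|^2-\frac12\|u-c'\|^2=\eps(i-j)$. Therefore
\[
f_{c,i'}(u)-z=\eps(i'-i+\tfrac12)\quad\text{and}\quad f_{c',j'}(u)-z=\eps(j'-j+\tfrac12).
\]
All other sites are at distance at least $1$ from $u$, so their tokens have value at most $-0.4$, whereas $z\ge-\frac12(0.6)^2=-0.18$. This proves the first claim. It also shows that $H$ hits this probe if and only if $H_c\ge i$ or $H_{c'}\ge j$.

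The site probes of $c$ thus contribute $\Lambda H_c+a_c(H_c)-N\deg(c)H_c$. The edge probes of $cc'$ contribute
\[
N^2-(N-H_c)(N-H_{c'})=NH_c+NH_{c'}-H_cH_{c'} .
\]
Summing gives the second claim.
\end{proof}

\subsection{The Reduction}

We use parameters $\lambda,\delta,\eta,\xi$, again reciprocals of constant powers of $M$, each small enough relative to the preceding ones. Map each token and each probe to a point of $\R^d$ by
\[
x(c,i):=\bigl(\lambda c,\ \tfrac12+\lambda^2(\eps i-\|c\|^2)\bigr),\qquad
y(u,z):=\bigl(-\lambda u,\ -\tfrac12+\lambda^2(z+\|u\|^2)\bigr).
\]
Using $\|c+u\|^2-2\|c\|^2-2\|u\|^2=-\|c-u\|^2$, we get
\[
\|x(c,i)-y(u,z)\|^2=1+2\lambda^2\bigl(f_{c,i}(u)-z\bigr)\pm\lambda^4M^{O(1)} .
\]
Let $\mu:=\lambda^2\eps/3$. By Lemma~\ref{lem:probes}, for small $\lambda$ this distance is at least $1+\mu$ if the token hits the probe, and at most $1-\mu$ otherwise. Two probes differ by at least $\eps$ in $u$, or have the same $u$ and differ by at least $\eps$ in $z$. So the images of distinct probes are at least $3\mu$ apart, and the same is clearly true of distinct tokens.

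Let $R$ be the number of probes plus one. The set $S$ consists of three kinds of points.
\begin{itemize}
\item For each token $(c,i)$, a \emph{bundle} of $R$ collinear points with spacing $\delta$, starting at $x(c,i)$.
\item For each probe $(u,z)$ of weight $w$, a \emph{rod}: the points at spacing $\xi$ on a segment of length $w\eta$ starting at $y(u,z)$, including both endpoints.
\item The \emph{core}: the points at spacing $\xi$ on a horizontal segment of length $1$ centered at the origin, including both endpoints.
\end{itemize}
All segments are parallel to the first coordinate axis. We set $k:=R\,(N|V|-T+1)$. We choose the parameters so that bundles and rods have length at most $\mu/4$, and so that
\[
\eta(\Lambda T+E+1)<\delta\le\mu/4\qquad\text{and}\qquad k\xi\le\eta/10 .
\]
For small $\lambda$, all bundles lie within distance $1/10$ of $(0,\frac12)$, and all rods lie within distance $1/10$ of $(0,-\frac12)$. Define $\Theta':=1+\eta(\Lambda T+E)$.

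\begin{lemma}\label{lem:diamred}
If the lattice instance has a solution, then $S$ has a $k$-clustering with diameter sum at most $\Theta'$. Conversely, from any $k$-clustering with diameter sum at most $\Theta'+\eta/2$, we can compute a solution in polynomial time.
\end{lemma}

\begin{proof}
Given a solution $H$, form one cluster from the core, the bundles $(c,i)$ with $i\le H_c$, and the rods of the probes that $H$ does not hit. This cluster has diameter $1$. Indeed, a point of the core is within distance $\sqrt{1/2}+1/10<1$ of every bundle and rod point. Two bundle points or two rod points are within distance $1/5$. A bundle point and a rod point in the cluster are within distance $1-\mu/2$.

Make each remaining rod a cluster, and make each remaining bundle point a singleton. This uses at most $1+(R-1)+R(N|V|-T)=k$ clusters. By Lemma~\ref{lem:probes}, the cost is $1+\eta(\Lambda T+\E(H))\le\Theta'$.

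For the converse, merge the clusters that meet the core into one cluster $U$. By Lemma~\ref{lem:merge}, the cost is now at most $\Theta'+0.6\eta<1+\delta$. Since $\diam(U)\ge1$, we have $\diam(U)<1+\delta$, and every other cluster has diameter less than $\delta$. Each other cluster is therefore a single bundle point or a subset of one rod.

A bundle disjoint from $U$ uses $R$ clusters. So there are at most $(k-1)/R<N|V|-T+1$ such bundles, and at least $T$ bundles meet $U$. Let $H_c$ be the largest $i$ such that the bundle of $(c,i)$ meets $U$, or $0$ if there is none. Then $|H|\ge T$.

If $H$ hits a probe, then every point of its rod is at distance at least $1+\mu/2$ from some point of $U$, so the rod is disjoint from $U$. It is thus partitioned by clusters contained in it. We apply Lemma~\ref{lem:merge} to each such rod and use Lemma~\ref{lem:probes}. The clusters other than $U$ have diameter sum at least $\eta(\Lambda|H|+\E(H))-k\xi$. It follows that
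\[
\Lambda|H|+\E(H)\le\Lambda T+E+0.7 .
\]
By the choice of $\Lambda$, we get $|H|=T$, and then $\E(H)\le E$ by integrality.
\end{proof}

\begin{theorem}[The minimum diameter sum problem]\label{thm:diam}
For each fixed $d\ge3$, there is a constant $c$ with the following property. Consider the task of finding a $k$-clustering whose diameter sum is at most $1+n^{-c}$ times the optimum, given $n$ points in $\R^d$ with integer coordinates of absolute value at most $n^c$. For $d=3$, this task cannot be solved in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$. For $d\ge4$, it is NP-hard.
\end{theorem}

\begin{proof}
The set $S$ is constructed in time $M^{O(1)}$, has $M\le n\le M^{O(1)}$ points, and can be scaled to integer coordinates bounded by $n^{O(1)}$. We have $\Theta'\le2$ and $\eta\ge M^{-O(1)}$. So for large enough $c$, if the lattice instance has a solution, an algorithm for the task returns a clustering of cost at most $\Theta'+\eta/2$ (before scaling). By Lemma~\ref{lem:diamred} we obtain a solution from it, which we can check. The theorem follows from Lemmas~\ref{lem:two} and~\ref{lem:three} with $q=d-1$.
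\end{proof}

\end{document}
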